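\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Tame morphisms of curves over finite fields from Riemann--Roch and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kedlaya--Litt--Witaszek that a smooth projective curve over a finite field is a tamely ramified cover of the projective line over that field. The proof builds on ideas of Sugiyama--Yasuda, and needs neither a sieve nor class field theory.
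\end{abstract}

\maketitle

\section{Introduction}

A standard way to study a curve is to present it as a branched cover of the projective line. In characteristic $p>0$, such a presentation is most useful when it is tame, that is, when no ramification index is divisible by $p$. Whether a tame presentation exists turns out to depend on the ground field.

Over an algebraically closed field one always exists. This is due to Fulton for $p>2$ \cite[Proposition~8.1]{Ful69} and to Sugiyama--Yasuda for $p=2$ \cite{SY20}; see also Anbar--Tutdere \cite{AT18} for a treatment over $\overline{\FF}_2$ in terms of function fields. Kedlaya, Litt, and Witaszek found a counterexample over an infinite perfect field of characteristic $2$, and settled the case of finite fields \cite[Theorem~1.2]{KLW20}.

\begin{theorem}[Kedlaya--Litt--Witaszek] \label{T:main}
Every smooth, projective, geometrically irreducible curve $X$ over a finite field $k$ has a finite separable tame morphism to $\PP^1_k$.
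\end{theorem}

Their proof for $p>2$ is a sieve modeled on \cite{Poo04}. For $p=2$, it develops the $\PGL_2$-invariant theory of the Sugiyama--Yasuda symbol, trivializes a cocycle with values in the canonical theta characteristic, glues a conic bundle, and finds a section by the Albert--Brauer--Hasse--Noether theorem. The section gives a \emph{pseudotame} function, one that is locally tame up to fourth powers, which is then made tame by four successive modifications.

The purpose of this paper is to give a simpler proof. It has three steps.
\begin{enumerate}
\item
Put $r=p$ if $p>2$ and $r=4$ if $p=2$. If $f$ is locally tame up to $r$-th powers, then
\[
(f-f^q)^{r-1} - h^r
\]
is tame for a large power $q$ of $r$ and a function $h$ supplied by Riemann--Roch (\S\ref{sec:pseudotame}). For $p>2$ every separable $f$ qualifies, so the proof ends here.
\item
For $p=2$, the residue theorem yields one ternary quadratic form over $k(X)$ whose nontrivial zeros are pseudotame functions (\S\ref{sec:form}). This requires a single chain rule, and no group action, torsor, or gluing.
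\item
Finding a zero of this form is an $\FF_2$-linear problem, which is solved by counting dimensions (\S\ref{sec:conic}).
\end{enumerate}

In characteristic $2$ the outline is still that of Sugiyama--Yasuda. Pseudotameness, the conic, and the use of residues come from \cite[\S\S 2--3]{SY20}, and step (1) grew out of their substitution $f \mapsto f^3+h^4$ \cite[\S 4]{SY20}. Inserting $f-f^q$ removes the need to prepare $f$ beforehand, and makes the same argument work for odd $p$. The idea of exploiting the everywhere good reduction of the conic comes from \cite[Theorem~7.6]{KLW20}. We do not recover the additional fact, proved in \cite[Theorem~2.1]{KLW20}, that for $p>2$ all ramification indices can be made at most $2$.

In \S\ref{sec:belyi} we deduce the other two existence theorems from the introduction of \cite{KLW20}: the tame Belyi theorem without extension of the ground field, and the existence of a tame morphism after an extension of bounded degree. No result of \cite{AT18, KLW20, SY20} is assumed anywhere.

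\subsection*{Notations}

Until \S\ref{sec:belyi}, $k$ is a perfect field of characteristic $p>0$, and $X$ is a smooth, projective, geometrically irreducible curve over $k$ with genus $g_X$ and function field $K$. Put $\Omega = \Omega_{K/k}$. An element $f \in K$ defines a finite separable morphism $X \to \PP^1_k$ exactly when $df \neq 0$, or equivalently $f \notin K^p$. We call such an $f$ \emph{tame} if its ramification indices at all geometric points are prime to $p$.

For a closed point $P$, write $v_P$, $\calO_P$, $\kappa(P)$ for the valuation, local ring, and residue field. Fix a uniformizer $t_P \in K$, so that the completion of $K$ is $K_P = \kappa(P)((t_P))$. The residue $\Res_P(\omega) \in k$ is the trace from $\kappa(P)$ of the coefficient of $dt_P/t_P$ in $\omega$. We use the residue theorem $\sum_P \Res_P(\omega)=0$, and the following forms of Riemann--Roch and Serre duality for a divisor $D = \sum d_P P$ (see \cite[\S 1.5]{Sti09} and \cite{Tat68}).
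\begin{enumerate}
\item[(RR)]
Let $h_P \in K$ be given for each $P$, almost all zero. If $\deg D < 2-2g_X$, then some $h \in K$ satisfies $v_P(h-h_P) \geq d_P$ for all $P$. That is, $H^1(X, \calO_X(-D))=0$.
\item[(SD)]
Let $\omega_P \in \Omega$ be given for each $P$, with $\omega_P$ regular at $P$ for almost all $P$. If $\sum_P \Res_P(a\omega_P)=0$ for all $a \in H^0(X, \calO_X(D))$, then some $\omega \in \Omega$ satisfies $v_P(\omega-\omega_P) \geq d_P$ for all $P$.
\end{enumerate}

\section{Pseudotame functions and odd characteristic}
\label{sec:pseudotame}

We begin with the part of the argument that is common to all characteristics.

\begin{defn}
Put $r=p$ if $p>2$ and $r=4$ if $p=2$. An element $f \in K \setminus K^p$ is \emph{pseudotame} if for every $P$ there is an $h \in K$ such that $v_P(f-h^r)$ is prime to $p$.
\end{defn}

\begin{prop} \label{P:tame}
Let $f$ be pseudotame. For every sufficiently large power $q$ of $r$, there is an $h \in K$ such that $(f-f^q)^{r-1}-h^r$ is tame.
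\end{prop}
\begin{proof}
Put $u = f-f^q$ and $g = u^{r-1}$, so that $du=df$ and $dg = -u^{r-2}\,df \neq 0$. The function $u$ is pseudotame because $f^q$ is an $r$-th power. So is $g$. Indeed, if $p \nmid v_P(u)$ then $p \nmid v_P(g)$. Otherwise, choose $b \in K$ with $p \nmid v_P(u-b^r)$; then $b \neq 0$, and
\[
g - (u/b)^r = u^{r-1}(b^r-u)/b^r
\]
has valuation prime to $p$.

Let $S$ be the set consisting of the poles of $f$ and the zeros of $df$, and put $s = \sum_{P \in S} \deg P$; neither depends on $q$. For each $P \in S$, choose $h_P \in K$ such that $e_P := v_P(g-h_P^r)$ is prime to $p$. Then $v_P(dg) = e_P-1$. Outside $S$, both $u$ and $df$ are regular. Moreover, $u$ vanishes at no fewer than $q-s$ geometric points outside $S$, because $f$ takes every value in $\FF_q \subset \overline{k}$. As the divisor of $dg$ has degree $2g_X-2$, we get
\[
\sum_{P \in S} (e_P-1) \deg P \leq 2g_X-2-(r-2)(q-s).
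\]
Since $r>2$, the divisor $\sum_{P \in S} \lceil e_P/r \rceil P$ has degree less than $2-2g_X$ for large $q$. By (RR), there is then an $h \in K$, regular outside $S$, such that
\[
r\,v_P(h-h_P) \geq r \lceil e_P/r \rceil > e_P \qquad (P \in S).
\]

We check that $F = g-h^r$ is tame. At $P \in S$ we have $v_P(F)=e_P$, so the ramification index is $|e_P|$. At a geometric point $z$ outside $S$, the function $F$ is regular and $dF = -u^{r-2}\,df$, so $F$ is unramified unless $u(z)=0$. In that case $u$ is a uniformizer at $z$, since $du=df$ does not vanish there. Hence
\[
F-F(z) = u^{r-1} - (h-h(z))^r
\]
has order $r-1$, which is prime to $p$.
\end{proof}

\begin{theorem} \label{T:odd}
If $p>2$, then $K$ contains a tame function.
\end{theorem}
\begin{proof}
By Proposition~\ref{P:tame}, it is enough to see that any $f \in K \setminus K^p$ is pseudotame. Since $v_P(f-h^p) \leq v_P(df)+1$ for all $h \in K$, we may choose $h$ to maximize $v_P(f-h^p)$. The maximum is prime to $p$, as otherwise we could cancel the leading term by a further $p$-th power, $\kappa(P)$ being perfect.
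\end{proof}

\section{A quadratic form}
\label{sec:form}

In this section and the next, $p=2$. Our task is to find one pseudotame function, and we first reduce this to solving a quadratic equation.

\begin{defn}
Let $x \in K \setminus K^2$. Since $[K:K^2]=2$, each $f \in K$ can be written uniquely as
\begin{equation} \label{eq:expansion}
f = f_0^4 + f_1^4 x + f_2^4 x^2 + f_3^4 x^3 \qquad (f_i \in K).
\end{equation}
We call the $f_i$ the \emph{$x$-coordinates} of $f$. Make $V = K/K^4$ a $K$-vector space by letting $a$ act as multiplication by $a^4$. For every choice of $x$, the functions $f_1,f_2,f_3$ are then linear coordinates on $V$. Note that $\sqrt{df/dx} = f_1^2 + x f_3^2$, and put
\[
Q_x(f) = (f_1f_3+f_2^2)\,dx.
\]
\end{defn}

The next identity is the cocycle relation \cite[Proposition~2.7]{SY20} with denominators cleared. Hoshi observed that this relation is an analogue of the chain rule for Schwarzian derivatives (see \cite{Hos24} and \cite[Remark~4.9]{KLW20}), and accordingly we prove it by composing Taylor expansions.

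\begin{lemma} \label{L:chain}
For $x,t \in K \setminus K^2$ and $f \in K$, we have $Q_t(f) = Q_x(f) + \sqrt{df/dx}\; Q_t(x)$.
\end{lemma}
\begin{proof}
With $f_i$ as in \eqref{eq:expansion}, put
\[
\phi_{f,x}(\epsilon) = \sum_{i=0}^3 f_i^4 (x+\epsilon)^i - f = (f_1^4+f_3^4x^2)\epsilon + (f_2^4+f_3^4x)\epsilon^2 + f_3^4\epsilon^3.
\]
Its coefficients $a_1,a_2,a_3$ satisfy $a_1 = df/dx$ and $a_1a_3+a_2^2 = (Q_x(f)/dx)^4$. Let $b_1,b_2,b_3$ be the coefficients of $\phi_{x,t}$. The $K^4$-algebra homomorphism $K \to K[\epsilon]/(\epsilon^4)$ with $t \mapsto t+\epsilon$ sends any $y$ to $y+\phi_{y,t}(\epsilon)$. Applying it to \eqref{eq:expansion} gives, modulo $\epsilon^4$,
\[
\phi_{f,t}(\epsilon) = \phi_{f,x}(\phi_{x,t}(\epsilon)) = a_1b_1\epsilon + (a_1b_2+a_2b_1^2)\epsilon^2 + (a_1b_3+a_3b_1^3)\epsilon^3.
\]
Therefore
\[
(Q_t(f)/dt)^4 = b_1^4(a_1a_3+a_2^2) + a_1^2(b_1b_3+b_2^2).
\]
Now take fourth roots and multiply by $dt$.
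\end{proof}

From now on, fix $x \in K \setminus K^2$. We correct $Q_x$ so that it becomes integral at every point.

\begin{lemma} \label{L:integral}
There is a $c \in K$ such that the quadratic form $Q \colon V \to \Omega$ given in $x$-coordinates by
\begin{equation} \label{eq:global}
Q(f) = \bigl(f_1f_3+f_2^2+c(f_1^2+xf_3^2)\bigr)\,dx
\end{equation}
is given, for every $P$, in $t_P$-coordinates by
\begin{equation} \label{eq:local}
Q(f) = \bigl(f_1f_3+f_2^2+c_P(f_1^2+t_Pf_3^2)\bigr)\,dt_P \qquad \text{with } c_P \in \calO_P.
\end{equation}
\end{lemma}
\begin{proof}
Each $dx/dt_P$ is a square, so $dx$ has divisor $2D$ for some $D = \sum d_P P$. Put $\omega_P = Q_{t_P}(x)$. This is regular at $P$ whenever $x$ is, because the four terms of an expansion in $t_P$-coordinates have distinct valuations modulo $4$. By Lemma~\ref{L:chain}, for any $c$ the formula in \eqref{eq:local} holds with $c_P \in K$ defined by
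\[
c_P\,dt_P = \sqrt{dt_P/dx}\;(c\,dx-\omega_P).
\]
So we need $v_P(c\,dx-\omega_P) \geq d_P$ for all $P$. By (SD), it suffices to show that $\sum_P \Res_P(a\omega_P)=0$ for each $a \in H^0(X,\calO_X(D))$.

Put $f=a^2x$, so that $df = a^2\,dx$ has no poles. By Lemma~\ref{L:chain},
\[
a\omega_P = Q_x(f) + Q_{t_P}(f).
\]
The residues of $Q_x(f)$ sum to zero. As for the second term, in $t_P$-coordinates $f_1^2+t_Pf_3^2 = \sqrt{df/dt_P}$ is regular at $P$, and hence so are $f_1$ and $f_3$. Thus $Q_{t_P}(f) = f_1f_3\,dt_P + d(f_2^2t_P)$ has residue zero at $P$.
\end{proof}

\begin{lemma} \label{L:zeros}
Let $Q$ be as in Lemma~\ref{L:integral}.
\begin{enumerate}
\item[(a)]
Any $f \in K \setminus K^4$ with $Q(f)=0$ is pseudotame.
\item[(b)]
The conic $Q=0$ has a point over every completion $K_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $P$ and use $t_P$-coordinates. For (a), we show that $v_P(f-f_0^4)$ is odd (so in particular $f \notin K^2$). After multiplying $f$ by a power of $t_P^4$, we may assume that $f_1,f_2,f_3$ lie in $\calO_P$ and do not all vanish at $P$. If $f_1$ is a unit, then $v_P(f-f_0^4)=1$. If $f_1$ vanishes at $P$, then so does $f_2$ by \eqref{eq:local}; hence $f_3$ is a unit and $v_P(f-f_0^4)=3$.

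For (b), set $(f_1,f_2,f_3)=(1,0,T)$ in \eqref{eq:local}. The equation $T+c_P+c_Pt_PT^2=0$ has a simple root modulo $t_P$, which lifts to $K_P$ by Hensel's lemma.
\end{proof}

\section{A rational point on the conic}
\label{sec:conic}

Now let $k$ be finite, still of characteristic $2$. At this point Theorem~\ref{T:main} would follow from the Hasse principle for conics. Instead of quoting this, we prove the case we need by linear algebra. The only arithmetic input is that $\Pic(X)$ is finitely generated, an elementary consequence of Riemann--Roch \cite[\S 5.1]{Sti09}.

\begin{defn}
The \emph{Cartier operator} \cite{Car57} is the additive map $C$ on $\Omega$ (resp.\ on $\Omega \otimes_K K_P$) satisfying
\[
C\bigl((a^2+b^2y)\,dy\bigr) = b\,dy
\]
for all $y \in K \setminus K^2$ and all $a,b$ in $K$ (resp.\ in $K_P$). Taking $y=t_P$ gives
\[
C\Bigl(\sum_n a_n t_P^n\,\frac{dt_P}{t_P}\Bigr) = \sum_n \sqrt{a_{2n}}\; t_P^n\,\frac{dt_P}{t_P} \qquad (a_n \in \kappa(P)).
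\]
Thus $C$ neither creates poles nor raises their order, and the map $\rho_P = \Tr_{k/\FF_2} \circ \Res_P$ satisfies $\rho_P \circ (1+C)=0$.
\end{defn}

The following statement is classical; it expresses the Hasse principle for the $2$-torsion of the Brauer group of $K$.

\begin{lemma} \label{L:count}
If $\alpha \in \Omega$ and $\rho_P(\alpha)=0$ for all $P$, then $\alpha \in (1+C)\Omega$.
\end{lemma}
\begin{proof}
Choose an effective divisor $E$ such that $\alpha$ lies in $W = H^0(X,\Omega_{X/k}(E))$ and the support $S$ of $E$ generates $\Pic(X)$. Put $n=\#S$, and let $W_0$ be the kernel of $\rho = (\rho_P)_{P \in S} \colon W \to \FF_2^S$. Then $W$ is a finite $\FF_2$-vector space, $\alpha \in W_0$, and $(1+C)W \subseteq W_0$. This inclusion is an equality provided that
\[
\dim_{\FF_2} \ker(1+C \colon W \to W) \leq n-1 \leq \dim_{\FF_2} \rho(W).
\]

By (SD) with $D=0$, every element of $k^S$ with sum zero is the family of residues of a differential with at most simple poles, all in $S$. Taking traces, we see that $\rho(W)$ contains every element of $\FF_2^S$ with sum zero. This proves the second inequality.

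For the first, let $\eta = w\,dx \in W$ be nonzero and fixed by $C$. Writing $w=a^2+b^2x$, we have $b=w$, so $dw = w^2\,dx$ and $\eta = dw/w$. As $\eta$ is regular outside $S$, the valuations of $w$ outside $S$ are even. Since $S$ generates $\Pic(X)$, we may divide $w$ by a square, which does not change $dw/w$, so that its divisor is supported on $S$. Modulo $k^\times$, the functions with divisor supported on $S$ embed in the group of divisors of degree zero supported on $S$, which is free of rank $n-1$. Their logarithmic differentials therefore span an $\FF_2$-vector space of dimension at most $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:odd}, we may assume that $p=2$. By Proposition~\ref{P:tame} and Lemma~\ref{L:zeros}(a), it suffices to find a nontrivial zero of \eqref{eq:global} in $K^3$. If $c$ is a square, take $(1,\sqrt{c},0)$.

Otherwise $dc \neq 0$, so every differential can be written as $\eta = (f_2^2+f_1^2c)\,dc$, and then $C\eta = f_1\,dc$. Hence $(f_1,f_2,1)$ is a zero of \eqref{eq:global} if and only if
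\[
(1+C)\eta = cx\,dc.
\]
This holds over $K$ and over each $K_P$. Lemma~\ref{L:zeros}(b) provides a nontrivial zero over $K_P$, and it has $f_3 \neq 0$ because $c$ is not a square in $K_P$. So the displayed equation is solvable over $K_P$, which forces $\rho_P(cx\,dc)=0$ for every $P$. By Lemma~\ref{L:count}, it is solvable over $K$.
\end{proof}

\begin{remark} \label{R:closed}
If $k$ is algebraically closed instead of finite, every ternary quadratic form over $K$ has a nontrivial zero by Tsen's theorem. Thus \S\S\ref{sec:pseudotame}--\ref{sec:form} also prove that tame morphisms exist over every algebraically closed field of positive characteristic, which is \cite[Theorem~1.1]{SY20}.
\end{remark}

\section{Belyi maps and extensions of bounded degree}
\label{sec:belyi}

We finish by deducing \cite[Theorems~1.5 and 1.3]{KLW20}. The field $k$ is now arbitrary. The first deduction is Sa\"\i di's argument \cite[Th\'eor\`eme~5.6]{Sai97}, as used in \cite{KLW20}.

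\begin{cor}
If $k$ is algebraic over $\FF_p$, then $X$ has a finite separable tame morphism to $\PP^1_k$ whose branch points lie in $\{0,1,\infty\}$.
\end{cor}
\begin{proof}
The curve descends to a finite subfield of $k$, so Theorem~\ref{T:main} gives a tame function $f$. Its branch points lie in $\PP^1(\FF_q)$ for some power $q$ of $p$, and then $f^{q-1}$ has the required properties.
\end{proof}

\begin{cor}
If $g_X \neq 1$, then $X$ acquires a finite separable tame morphism to $\PP^1$ over an extension of $k$ whose degree is bounded in terms of $g_X$ alone.
\end{cor}
\begin{proof}
There is a smooth projective family of curves of genus $g_X$, over a scheme $H$ of finite type over $\ZZ$, such that every curve of this genus over any field $k$ is the fiber at a $k$-point of $H$. (Use plane conics if $g_X=0$, and the Hilbert scheme of tricanonical curves if $g_X \geq 2$.) By noetherian induction, it suffices to find a bound over some dense open subset of any given integral closed subscheme $Z \subseteq H$.

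The generic fiber over $Z$ has a tame function $f$ over a finite extension $L$ of the function field of $Z$. This is Remark~\ref{R:closed} in positive characteristic, and is trivial in characteristic $0$. Enlarge $L$ so that the ramification points $P_i$ are rational. Their indices $e_i$ satisfy
\[
\sum_i (e_i-1) = 2g_X-2+2\deg f.
\]
After shrinking $Z$, these data spread out over an integral finite flat $Z$-scheme $Z'$ with function field $L$. Shrinking further, we may assume that the $e_i$ are invertible on $Z'$, and that on every fiber $f$ is finite separable of the same degree and the $P_i$ are distinct with indices $e_i$. The Riemann--Hurwitz formula leaves no room for other ramification, so $f$ is tame on every fiber. Finally, any $k$-point of $Z$ lifts to $Z'$ over an extension of degree at most $\deg(Z'/Z)$.
\end{proof}

\end{document}
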